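\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{An elementary proof of the normal trace estimate for vector fields of bounded mean oscillation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giga and Gu proved that a $BMO$ vector field has a bounded normal trace if its divergence is controlled and its normal component has bounded averages over balls centered on the boundary.
We prove this with one cutoff function and Fubini's theorem.
The proof works in Lipschitz domains and bounds the trace by the averages of the normal component alone.
For $C^1$ domains it also gives the best constant.
\end{abstract}

\section{Introduction}

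Let $\Omega$ be a domain in $\mathbf{R}^n$, $n\ge 2$, with boundary $\Gamma$ and exterior unit normal $\mathbf{n}$.
If a vector field $v$ and its divergence are integrable, Green's formula defines the normal trace $v\cdot\mathbf{n}$ as a distribution.
One then asks which conditions on $v$ make this distribution a bounded function.
It is classical that $v\in L^\infty(\Omega)$ suffices in a bounded Lipschitz domain \cite{An}.
The condition $v\in BMO$ does not suffice, as the divergence free field $(\log|x_1-x_2|,\log|x_1-x_2|)$ in the upper half plane shows \cite{GG}.

Giga and Gu \cite{GG} obtained a bounded trace by also controlling the seminorm
\[
 [f]_{b^\nu}:=\sup\left\{ r^{-n}\int_{\Omega\cap B_r(z)}|f|\,dx \biggm| z\in\Gamma,\ 0<r<\nu\right\}
\]
of Bolkart and Giga \cite{BG} for the normal component $f=\nabla d\cdot v$.
Here $B_r(z)$ is a closed ball, $d(x)$ is the distance from $x$ to $\Gamma$, and we write $\Gamma_\delta:=\{x\in\Omega\mid d(x)<\delta\}$.
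Their main theorem \cite[Theorem 22]{GG} states that for a uniformly $C^{2+\beta}$ domain and $\mu,\nu,\delta\in(0,\infty]$,
\begin{equation}\label{GG}
 \|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}\le C\Bigl([v]_{BMO^\mu}+\|v\|_{L^1_{\mathrm{ul}}(\Gamma_\delta)}+[\nabla d\cdot v]_{b^\nu}+\|\operatorname{div}v\|_{L^n_{\mathrm{ul}}(\Gamma_\delta)}\Bigr)
\end{equation}
with $C=C(\mu,\nu,\delta,\Omega)$; the norms are recalled in Section \ref{SP}.
This estimate is used for the Helmholtz decomposition of $BMO$ vector fields in \cite{GG2}, \cite{GG3}.
Its proof, the only one we know of, relies on a modified Jones extension, multiplier theorems, normal coordinates, the trace theorem for $F^1_{1,2}$ and $h^1$-$bmo$ duality.

We give a proof that uses none of these tools.
It shows that three of the four terms in \eqref{GG} can be dropped.
In any Lipschitz domain we have (Theorem \ref{MAIN})
\begin{equation}\label{NEW}
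 \|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}\le C\,[\nabla d\cdot v]_{b^\nu}
\end{equation}
whenever $v$ and $\operatorname{div}v$ are locally integrable up to $\Gamma$.
The constant depends only on $n$ and the Lipschitz constant.
Estimate \eqref{GG} and the other normal trace estimates of \cite{GG} follow (Theorem \ref{BMO}).

The reason is easy to see in the half space $\{x_n>0\}$, where $\nabla d\cdot v=v_n$.
Multiply the test function in Green's formula by a cutoff depending only on $x_n/\varepsilon$.
The only large term produced by differentiation contains $v_n$ and no other component of $v$.
Consequently the trace is the weak limit of vertical averages of $-v_n$ over the layers $\{0<x_n<\varepsilon\}$.
Such a layer is a union of cubes of side $\varepsilon$, and on each of them the average of $|v_n|$ is at most $C[v_n]_{b^\nu}$.
Hence the limit is bounded.
In a curved domain we replace $x_n$ by $d$, and we replace the sum over cubes by an integral over the centers of boundary balls.

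Both steps have precedents.
The representation of the trace by layer averages is due to Chen and Frid \cite[Theorem 3.1]{CF} and, for arbitrary open sets, to \v{S}ilhav\'y \cite[Theorem 2.4]{S09}; see also \cite{CCT}.
\v{S}ilhav\'y deduced that the trace is a measure if $\varepsilon^{-1}\int_{\Gamma_\varepsilon}|\nabla d\cdot v|\,dx$ stays bounded.
A related criterion, with ball averages integrated over the boundary, is in \cite[Theorem 4.2]{S05}.
Irving and Sharif \cite{IS} showed that every finite measure on a bounded Lipschitz boundary occurs as a trace under the layer condition.
They also estimated layer integrals by integrals over boundary balls, using the lower density bound \eqref{LD} below and a covering argument.
For bounded fields, boundary ball averages of $\nabla d\cdot v$ are related to layer averages and to the trace in \cite[Proposition 5.3]{DI} and \cite[Theorem 1.4]{CDIN}.
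Our contribution is to observe that these ideas prove \eqref{GG} without any theory of $BMO$.
As a byproduct we find the best constant in \eqref{NEW} for $C^1$ domains (Theorem \ref{SHARP}).

Section \ref{SP} contains the definitions.
In Section \ref{LF} we prove the layer formula, and in Section \ref{TR} the trace estimates.
The Appendix checks that $BMO$ functions are integrable up to the boundary.
It is not needed for \eqref{GG} or \eqref{NEW}.

\section{Spaces}\label{SP}

Let $\sigma$ be the restriction of $\mathcal{H}^{n-1}$ to $\Gamma$, and let $\omega_m$ be the volume of the unit ball of $\mathbf{R}^m$.
We call $\Omega$ an \emph{$L$-Lipschitz domain} if each point of $\Gamma$ has an open neighborhood $U$ (a chart) such that, after a rigid motion,
\[
 \Omega\cap U=\{(x',x_n)\in U\mid x_n>h(x')\}
\]
with an $L$-Lipschitz function $h$ on $\mathbf{R}^{n-1}$.
The domain may be unbounded, and the charts need not have uniform size.
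A $C^1$ domain, in particular a uniformly $C^{1+\beta}$ or $C^{2+\beta}$ domain, is $L$-Lipschitz for every $L>0$.

In an $L$-Lipschitz domain $\sigma$ is finite on compact sets.
Moreover, for each compact $K\subset\Gamma$ there is $r_K>0$ such that
\begin{equation}\label{LD}
 \sigma(B_r(z))\ge\theta r^{n-1}\quad\text{for } z\in K,\ 0<r<r_K,\qquad \theta:=\omega_{n-1}(1+L)^{1-n}.
\end{equation}
Indeed, by compactness we can choose $r_K$ so that each of these balls lies in a chart.
The ball then contains the graph of $h$ over $\{|y'-z'|\le r/(1+L)\}$, and projection does not increase $\mathcal{H}^{n-1}$.

Let $\mu,\nu,\delta\in(0,\infty]$.
For $f\in L^1_{\mathrm{loc}}(\Omega)$, let $f_B$ be its average over $B$.
Let $[f]_{BMO^\mu}$ be the supremum of $|B|^{-1}\int_B|f-f_B|\,dx$ over all balls $B\subset\Omega$ of radius less than $\mu$.
Set $\|f\|_{L^p_{\mathrm{ul}}(\Gamma_\delta)}:=\sup_x\|f\|_{L^p(\Gamma_\delta\cap B_1(x))}$.
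The three spaces of vector fields in \cite{GG} consist of those $v\in L^1_{\mathrm{loc}}(\Omega)$ for which the corresponding quantity below is finite:
\begin{equation}\label{NORM}
\begin{aligned}
 \|v\|_{vbmo^{\mu,\nu}_\delta}&:=[v]_{BMO^\mu}+\|v\|_{L^1_{\mathrm{ul}}(\Gamma_\delta)}+[\nabla d\cdot v]_{b^\nu},\\
 \|v\|_{BMO^{\mu,\nu}_b}&:=[v]_{BMO^\mu}+[v]_{b^\nu},\\
 [v]_{vBMO^{\mu,\nu}}&:=[v]_{BMO^\mu}+[\nabla d\cdot v]_{b^\nu}.
\end{aligned}
\end{equation}
Since $d$ is $1$-Lipschitz, $\nabla d$ exists almost everywhere and $|\nabla d|\le1$.
So each of these quantities is at least $[\nabla d\cdot v]_{b^\nu}$.

\begin{definition}\label{DEF}
A field $v\in L^1_{\mathrm{loc}}(\Omega)$ is \emph{admissible} if, for some $\delta>0$, both $v$ and its distributional divergence are integrable on every bounded subset of $\Gamma_\delta$.
Its \emph{normal trace} is the functional
\[
 \langle v\cdot\mathbf{n},\varphi\rangle:=\int_\Omega(\varphi\operatorname{div}v+v\cdot\nabla\varphi)\,dx,
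\]
defined for \emph{test functions} $\varphi\in C^\infty_c(\mathbf{R}^n)$ supported in $\{x\in\mathbf{R}^n\mid d(x)<\delta\}$.
\end{definition}

This is the usual definition by Green's formula, as in \cite{FM}, and it is the trace considered in \cite{GG}.
The restrictions of test functions to $\Gamma$ are dense in $L^1(\Gamma)$, whose dual is $L^\infty(\Gamma)$.
Hence the trace is given by a function with $\|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}\le M$ if and only if
\begin{equation}\label{DUAL}
 |\langle v\cdot\mathbf{n},\varphi\rangle|\le M\int_\Gamma|\varphi|\,d\sigma\quad\text{for all test functions }\varphi.
\end{equation}

\section{A variant of \v{S}ilhav\'y's formula}\label{LF}

The following is the formula of \cite{CF}, \cite{S09} with a smooth weight.
We include its proof.

\begin{lemma}\label{LAYER}
Let $v$ be admissible, and let $k\in C^\infty_c((0,1))$ satisfy $\int_0^1k\,dt=1$.
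Then for every test function $\varphi$,
\[
 \langle v\cdot\mathbf{n},\varphi\rangle=-\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_{\Gamma_\varepsilon}k(d/\varepsilon)\,\varphi\,\nabla d\cdot v\,dx.
\]
\end{lemma}

\begin{proof}
Extend $k$ by zero and put $\eta(t)=\int_0^tk\,ds$.
On $\Omega$ the function $\eta(d/\varepsilon)\varphi$ is Lipschitz and has compact support in $\Gamma_\delta$.
By mollification it may be inserted in the definition of $\operatorname{div}v$.
This gives
\[
 \int_\Omega\eta(d/\varepsilon)\,(\varphi\operatorname{div}v+v\cdot\nabla\varphi)\,dx
 =-\frac1\varepsilon\int_{\Gamma_\varepsilon}k(d/\varepsilon)\,\varphi\,\nabla d\cdot v\,dx.
\]
As $\varepsilon\downarrow0$, we have $\eta(d/\varepsilon)\to1$ boundedly at every point of $\Omega$.
So the left-hand side tends to $\langle v\cdot\mathbf{n},\varphi\rangle$ by dominated convergence.
\end{proof}

\section{Trace problems}\label{TR}

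We treat the half space and curved domains together.

\begin{theorem}\label{MAIN}
Let $\Omega$ be an $L$-Lipschitz domain, and let $v$ be admissible with $[\nabla d\cdot v]_{b^\nu}<\infty$ for some $\nu\in(0,\infty]$.
Then $v\cdot\mathbf{n}\in L^\infty(\Gamma)$ and
\[
 \|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}\le \frac{2^{n+1}(1+L)^{n-1}}{\omega_{n-1}}\,[\nabla d\cdot v]_{b^\nu}.
\]
\end{theorem}

\begin{proof}
Put $f=|\nabla d\cdot v|$ and fix a test function $\varphi$.
For $x\in\Gamma_\varepsilon\cap\operatorname{supp}\varphi$, the ball $B_{2\varepsilon}(x)$ contains the ball of radius $\varepsilon$ about a point of $\Gamma$ nearest to $x$.
For $\varepsilon<1$ these nearest points lie in a fixed compact set.
Thus \eqref{LD} gives $\sigma(B_{2\varepsilon}(x))\ge\theta\varepsilon^{n-1}$ for all such $x$ once $\varepsilon$ is small.
If also $2\varepsilon<\nu$, Fubini's theorem yields
\begin{equation}\label{FUB}
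\begin{aligned}
 \frac1\varepsilon\int_{\Gamma_\varepsilon}|\varphi|f\,dx
 &\le\frac1{\theta\varepsilon^n}\int_\Omega\sigma(B_{2\varepsilon}(x))\,|\varphi(x)|f(x)\,dx\\
 &=\frac1{\theta\varepsilon^n}\int_\Gamma\int_{\Omega\cap B_{2\varepsilon}(z)}|\varphi|f\,dx\,d\sigma(z)\\
 &\le\frac{2^n}{\theta}\,[f]_{b^\nu}\int_\Gamma\sup_{B_{2\varepsilon}(z)}|\varphi|\,d\sigma(z).
\end{aligned}
\end{equation}
The last integral tends to $\int_\Gamma|\varphi|\,d\sigma$ as $\varepsilon\downarrow0$, because $\varphi$ is continuous with compact support.
Lemma \ref{LAYER} with $0\le k\le2$ now gives \eqref{DUAL} with $M=2^{n+1}\theta^{-1}[f]_{b^\nu}$.
\end{proof}

To recover the results of \cite{GG} we only have to check admissibility.

\begin{theorem}\label{BMO}
Let $\Omega$ be an $L$-Lipschitz domain and let $\mu,\nu,\delta\in(0,\infty]$.
Assume that $\operatorname{div}v\in L^n_{\mathrm{ul}}(\Gamma_\delta)$, and that $v$ belongs to one of the spaces
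\[
 \text{\rm(i)}\ \ vbmo^{\mu,\nu}_\delta(\Omega),\qquad
 \text{\rm(ii)}\ \ BMO^{\mu,\nu}_b(\Omega),\qquad
 \text{\rm(iii)}\ \ vBMO^{\mu,\nu}(\Omega).
\]
Then $\|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}$ is at most $C(n,L)$ times the corresponding quantity in \eqref{NORM}.
In particular, \eqref{GG} holds.
\end{theorem}

\begin{proof}
By H\"older's inequality, $\operatorname{div}v$ is integrable on bounded subsets of $\Gamma_\delta$.
The same is true of $v$.
In case (i) this is part of the definition.
In case (ii) it holds because $v\in L^1_{\mathrm{loc}}(\Omega)$ and $[v]_{b^\nu}<\infty$ makes $v$ integrable near each point of $\Gamma$.
In case (iii) it is Lemma \ref{INT} in the Appendix.
So Theorem \ref{MAIN} applies, and each quantity in \eqref{NORM} dominates $[\nabla d\cdot v]_{b^\nu}$.
\end{proof}

\begin{remark}
Case (i) contains \cite[Theorems 21 and 22]{GG}, for the half space and for uniformly $C^{2+\beta}$ domains.
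Case (ii) contains \cite[Theorem 25]{GG}, for uniformly $C^{1+\beta}$ domains.
Case (iii) contains the estimate for bounded and exterior domains in \cite[Remark 24]{GG}.
It requires neither compactness nor curvature of $\Gamma$.
\end{remark}

A better choice of the weight $k$ gives the best constant.

\begin{theorem}\label{SHARP}
If the domain in Theorem \ref{MAIN} is $C^1$, then
\[
 \|v\cdot\mathbf{n}\|_{L^\infty(\Gamma)}\le\frac{2}{\omega_n}\,[\nabla d\cdot v]_{b^\nu}.
\]
Equality holds for $v=e_n$ in the half space $\{x_n>0\}$.
\end{theorem}

\begin{proof}
Fix $L>0$ and a test function $\varphi$, and put $\lambda=1+2L$.
For small $\varepsilon$ and all $x\in\Gamma_\varepsilon\cap\operatorname{supp}\varphi$, the ball $B_{\lambda\varepsilon}(x)$ lies in an $L$-Lipschitz chart.
Comparison with a nearest boundary point gives $0<x_n-h(x')\le(1+L)d(x)$.
If $|y'-x'|^2\le\varepsilon^2-d(x)^2$, then $|x_n-h(y')|\le d(x)+2L\varepsilon$, and so $(y',h(y'))\in B_{\lambda\varepsilon}(x)$.
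Therefore
\[
 \sigma(B_{\lambda\varepsilon}(x))\ge\varepsilon^{n-1}k_0(d(x)/\varepsilon),\qquad k_0(t):=\omega_{n-1}(1-t^2)^{(n-1)/2}.
\]
The integral $\int_0^1k_0\,dt$ is the volume $\omega_n/2$ of a half ball.
Since $\lambda>1$, we may choose $k$ in Lemma \ref{LAYER} with $0\le k\le2\lambda k_0/\omega_n$.
Then
\[
 \frac1\varepsilon\,k(d(x)/\varepsilon)\le\frac{2\lambda}{\omega_n\varepsilon^n}\,\sigma(B_{\lambda\varepsilon}(x)).
\]
The computation \eqref{FUB} with radius $\lambda\varepsilon$ gives \eqref{DUAL} with $M=2\lambda^{n+1}\omega_n^{-1}[\nabla d\cdot v]_{b^\nu}$.
Now let $L\downarrow0$.
For $v=e_n$ in the half space, $v\cdot\mathbf{n}=-1$ and $[\nabla d\cdot v]_{b^\nu}=\omega_n/2$.
\end{proof}

\section{Appendix}

The next fact is well known, and we prove it by the standard argument with a chain of balls.
It is used only to know that the trace is defined in Theorem \ref{BMO} (iii).

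\begin{lemma}\label{INT}
Let $\Omega$ be an $L$-Lipschitz domain, and let $f\in L^1_{\mathrm{loc}}(\Omega)$ satisfy $[f]_{BMO^\mu}<\infty$.
Then $f$ is integrable on every bounded subset of $\Omega$.
\end{lemma}

\begin{proof}
It suffices to work near a boundary point, which we take to be the origin of a chart $U$.
Put $t(x)=x_n-h(x')$, $\kappa=1/(4+4L)$ and $V_\rho=\{x\mid |x'|<\rho,\ 0<t(x)<\rho\}$.
Let $m(x)$ be the average of $|f|$ over $B(x):=B_{\kappa t(x)}(x)$.
Since $t$ is $(1+L)$-Lipschitz, we have $t\ge t(x)/4$ on $B^*(x):=B_{3\kappa t(x)}(x)$.
Fix $\rho$ so small that the balls $B^*(x)$, $x\in V_\rho$, have radius less than $\mu$ and lie in a compact subset of $U$.
They then lie in $\Omega$.

For $x\in V_\rho$ let $x^+=x+\kappa t(x)e_n$.
The balls $B(x)$ and $B(x^+)$ lie in $B^*(x)$, and each has at least $3^{-n}$ of its volume.
Hence $m(x)$ and $m(x^+)$ both differ from $|f_{B^*(x)}|$ by at most $3^n[f]_{BMO^\mu}$.
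Since $t(x^+)=(1+\kappa)t(x)$, iterating $x\mapsto x^+$ leads to a point with $\rho\le t<(1+\kappa)\rho$ in $O(1+\log(\rho/t(x)))$ steps.
At such points $m$ is bounded, because their balls have radius at least $\kappa\rho$ and lie in a fixed compact subset of $\Omega$.
Thus $m\le C(1+\log(\rho/t))$ on $V_\rho$, with $C$ depending on $f$, and so $m\in L^1(V_\rho)$.

Finally, let $y\in V_{\rho/2}$ and $|x-y|\le\kappa t(y)/2$.
Then $|t(x)-t(y)|\le t(y)/8$.
It follows that $x\in V_\rho$, $y\in B(x)$ and $|B(x)|\le3^n|B_{\kappa t(y)/2}(y)|$.
Fubini's theorem gives $\int_{V_{\rho/2}}|f|\,dy\le3^n\int_{V_\rho}m\,dx<\infty$.
\end{proof}

\end{document}
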